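\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\hU}{\hat{\mathcal U}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{d_{\mathrm{DR}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Formality for Hochschild chains twisted by an automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
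Let $g$ be an arbitrary automorphism of $A=\C[[x^1,\dots,x^d]]$. We construct an $L_\infty$-quasi-isomorphism of modules over the $g$-invariant polyvector fields from the twisted chain complex $C_\bullet(A,A_g)$ to the differential forms on the fixed locus of the semisimple part of $g$. The differential on forms is the contraction with the logarithm of the unipotent part. The case $g=1$ was conjectured by Tsygan \cite{Ts} and proved by Shoikhet \cite{Sh}. The morphism is given by integrals over configurations in a cylinder, whose propagators have monodromy. It extends to every diffeomorphism of a manifold that preserves a connection, compatibly with the Connes differential. As an application we express the Hochschild and cyclic homology of a quantized Poisson orbifold $M/G$, and in particular its traces, through the Poisson complexes of the fixed point sets.
\end{abstract}

\maketitle

\section{Twisted chains as an $L_\infty$-module}

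This section defines the two modules that will be compared and recalls what is known about them.

\subsection{}
Let $A=\C[[x^1,\dots,x^d]]$ and let $g$ be any automorphism of this algebra. All tensor products are completed in the $x$-adic topology. The normalized twisted Hochschild complex has $C_m(A,A_g)=A\otimes(A/\C)^{\otimes m}$ in degree $-m$, and
\begin{multline*}
b(a_0\otimes\dots\otimes a_m)=\sum_{i=0}^{m-1}(-1)^ia_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_m\\
+(-1)^mg(a_m)a_0\otimes a_1\otimes\dots\otimes a_{m-1}.
\end{multline*}
We write polyvector fields as elements of $T_\poly=A[\xi_1,\dots,\xi_d]$, with $\deg\xi_k=1$. Let $\g\subset T_\poly$ be the subspace of $g$-invariants. After a shift by one it is a graded Lie algebra under the Schouten bracket.

\subsection{}\label{s:jordan}
The Jordan decompositions of $g$ on the finite-dimensional algebras $A/(x)^N$ are compatible. They give
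$$g=s\,e^\nu,$$
where $s$ is a semisimple automorphism and $\nu$ is a vector field that commutes with $s$, vanishes at the origin and has nilpotent linear part. Elements of $\g$ are invariant under $s$ and under $\nu$.

Choose coordinates in which $sx^k=\lambda_kx^k$ and the linear part of $\nu$ is in Jordan form. If $g$ is linear, we use linear coordinates. Choose weights $\wt x^k\in[1,\frac32]$ that increase along each Jordan block. Then $\nu$ raises the weight by at least a fixed $\delta>0$. Put $\eta^k=\dR x^k$, $\deg\eta^k=-1$, and $\wt\eta^k=-\wt\xi_k=\wt x^k$.

Let $V_0$ be the fixed locus of $s$. Its coordinates are the $x^k$ with $\lambda_k=1$. The other $x^k$, $\xi_k$ will be called normal variables. An $s$-invariant polyvector field has no terms linear in the normal variables. So setting them to zero is a Lie homomorphism $\g\to T_\poly(V_0)$, and $\g$ acts on $\Omega^\bullet(V_0)$ by Lie derivatives. This action commutes with the contraction $\iota_\nu$. Hence
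$$K_g=\bigl(\Omega^\bullet(V_0),-\iota_\nu\bigr)$$
is a dg module over $\g$. If the eigenvalue $1$ does not occur, then $K_g=\C$.

\subsubsection{}\label{s:hkr}
\begin{lemma}
The map $\mu\colon C_\bullet(A,A_s)\to\Omega^\bullet(V_0)$,
$$\mu(a_0\otimes\dots\otimes a_m)=\tfrac1{m!}\,a_0\,\dR a_1\cdots\dR a_m\big|_{V_0},$$
is a quasi-isomorphism in each weight.
\end{lemma}

\begin{proof}
Antisymmetrization is a quasi-isomorphism to $C_\bullet(A,A_s)$ from the Koszul complex of the elements $(1-\lambda_k)x^k$ \cite[\S3.3]{L}. Its composition with $\mu$ is the restriction to $V_0$. This is a quasi-isomorphism because the normal coordinates form a regular sequence.
\end{proof}

\subsection{}\label{s:mc}
We describe $L_\infty$-structures through Maurer--Cartan elements, which removes most signs. Let $(R,d_R)$ be a commutative dg algebra with a nilpotent dg ideal $\n$. A Maurer--Cartan element is $\gamma\in\g\otimes\n$ of total degree $2$ such that
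\begin{equation}\label{mc}
d_R\gamma=\sum_k\partial_{\xi_k}\gamma\;\partial_{x^k}\gamma .
\end{equation}
An $L_\infty$-module structure on a complex $N$ amounts to a differential on $N\otimes R$ that deforms the given one and depends naturally on $(R,\gamma)$. An $L_\infty$-morphism amounts to a natural $R$-linear chain map. The Taylor components are recovered by polarization in $\gamma$. A morphism is a quasi-isomorphism if it is one for $\gamma=0$.

For $K_g$ the differential is
$$d_R+L_\gamma-\iota_\nu,\qquad L_\gamma=[\dR,i_\gamma].$$
Here $i_\gamma$ is the restriction of $\gamma$ to $V_0$ with $\xi_k$ replaced by $-\partial/\partial\eta^k$. In particular $i_\nu=-\iota_\nu$.

After adjoining odd constants to $R$, it is enough to consider chains $(a_0,\dots,a_m)$ all of whose \emph{letters} $a_j\in A\otimes R$ are odd. The symbol stands for $a_0\otimes\sigma a_1\otimes\dots\otimes\sigma a_m$, where $\sigma$ is the suspension. An odd operation then acts in any slot without a sign.

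Differential forms on configuration spaces also obey the Koszul rule. To integrate an expression, we move its top degree form to the left.

\subsection{The Kontsevich morphism}\label{s:K}
Let $\HH$ be the upper half-plane, with coordinate $z=t+iy$. Let $C_{n,l}$ be the space of distinct points $z_1,\dots,z_n\in\HH$ and $q_1<\dots<q_l$ in $\R$, modulo the maps $z\mapsto\rho z+q$. Orient it so that
$$dq\,d\rho\cdot o(C_{n,l})=dq_1\cdots dq_l\prod_i dt_i\,dy_i .$$
Put $\varphi(z,w)=\frac1{2\pi}d\arg\frac{w-z}{w-\bar z}$ and
\begin{equation}\label{kont}
\U_\gamma(a_1,\dots,a_l)=-\sum_{n\ge0}\frac1{n!}\int_{C_{n,l}}
e^{P}\bigl(\gamma^{\otimes n}\otimes a_1\otimes\dots\otimes a_l\bigr)\Big|_{\xi=0}.
\end{equation}
Here $P=\sum\varphi(z_i,z_v)\,\partial^{(i)}_{\xi_k}\partial^{(v)}_{x^k}$. The sum runs over $k$, the interior vertices $i$, and all vertices $v\ne i$. The tensor factors are multiplied at the end. The term $n=0$ is the suspended product, $-a_1a_2$. For a vector field $v$ with an odd coefficient $\eps$, the term $n=1$ is $\eps v(a_1)$.

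We use the following results of Kontsevich \cite[Sections 6, 7]{K}. The signs in his formality theorem are worked out in \cite{AMM}.

\begin{itemize}
\item[(K1)] If $\gamma$ satisfies \eqref{mc}, then $d_R+\U_\gamma$ is a curved $A_\infty$-structure on $A\otimes R$. The construction is $GL_d$-equivariant. The terms with $n\ge1$ vanish when a letter is constant.
\item[(K2)] A term with $n\ge2$ vanishes if one of its polyvector fields is a linear vector field, or if all of them are vector fields.
\item[(K3)] Let $h_1,\dots,h_{2N}$ be invertible regular functions on a smooth complex algebraic variety of dimension $N\ge1$. Then $\int\bigwedge_j d\arg h_j$ converges absolutely and equals $0$.
\item[(K4)] Let $C_p$ be the space of $p$ distinct points of $\C$ modulo translations and positive dilations. For $p\ge3$, every product of $2p-3$ forms $d\arg(z_j-z_i)$ has integral $0$ over $C_p$.
\end{itemize}

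\subsection{The $L_\infty$-module structure on $C_\bullet(A,A_g)$}\label{s:module}
Let $\eps$ be a closed parameter of degree $1$. Since $[\nu,\gamma]=0$, the element $\gamma+\eps\nu$ satisfies \eqref{mc}. Define $\Psi$ by
\begin{equation}\label{psi}
\U_{\gamma+\eps\nu}=\U_\gamma+\eps\Psi .
\end{equation}
By (K1), $\Psi$ is a coderivation of degree $0$ of the tensor coalgebra, and it commutes with $d_R+\U_\gamma$. Therefore
$$E_q=\exp(q\Psi)\quad(q\in\R),\qquad g_\gamma=s\circ E_1$$
are automorphisms of the $A_\infty$-algebra $A\otimes R$. For a word $\w$ we write $E_q^1(\w)$ for the one-letter component of $E_q(\w)$.

These series converge. Indeed, give $\n^p$ the extra weight $p\sum_k\wt x^k$. Then $\gamma$ has nonnegative weight, $P$ has weight $0$, and each occurrence of $\nu$ raises the weight by at least $\delta$.

Now take the Hochschild complex of $A\otimes R$ with coefficients twisted on the left by $g_\gamma$. Its differential is
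\begin{align}\label{D}
D_\gamma(a_0,\dots,a_m)={}&\sum_j(a_0,\dots,d_Ra_j,\dots,a_m)\notag\\
&+\sum_{i\le j}\bigl(a_0,\dots,a_i,\U_\gamma(a_{i+1},\dots,a_j),\dots,a_m\bigr)\\
&+\sum_{i\le j}\bigl(\U_\gamma(g_\gamma(a_{j+1},\dots,a_m),a_0,\dots,a_i),a_{i+1},\dots,a_j\bigr).\notag
\end{align}
For $\gamma=0$ we have $g_\gamma=g$ and $D_\gamma=d_R+b$. So \eqref{D} makes $C_\bullet(A,A_g)$ an $L_\infty$-module over $\g$.

If $g$ is linear, then $\Psi=\nu$ by (K2), and $g_\gamma=g$. In this case \eqref{D} is the usual action of invariant cochains on twisted chains, pulled back along $\U$. For $g=1$ it is the module of \cite{Ts,Sh}. For nonlinear $g$ the correction $g_\gamma$ is needed, because $\U$ does not commute with nonlinear maps.

\subsubsection{}
The problem is to construct an $L_\infty$-quasi-isomorphism
$$\hU\colon C_\bullet(A,A_g)\to K_g .$$

For $g=1$ this is Shoikhet's theorem \cite{Sh}. Dolgushev extended it to manifolds \cite{D2}, and Willwacher extended it to cyclic chains \cite{W}. Cap products and the calculus structure are treated in \cite{CR,DTT}, and dg manifolds in \cite{LSX}. All these results concern untwisted coefficients.

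For $g$ of finite order the homology of the twisted complex is classical \cite{BN}. The homology of its quantization is known in the symplectic case \cite{NPPT}; see also \cite{DE} for cohomology. Symplectic twisted traces are given by explicit integrals in \cite{PPT,LY}, and \cite{LY} uses a twisted propagator on the circle. For a general Poisson orbifold, \cite{NPPT} identifies the first page of the $\hbar$-adic spectral sequence. To our knowledge, formality of twisted chains has not been proved before, even for involutions.

Theorem \ref{s:main} solves the problem for every $g$. Theorem \ref{s:global} is its version for manifolds.

\section{Construction of the morphism $\hU$}

We follow the plan of \cite{Sh}, with the punctured disk written as the cylinder $\HH/\Z$. There are three new ingredients. The propagators have monodromy $s$, the graphs may have loops, and the field $\nu$ is inserted both in the interior and along the boundary.

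\subsection{Propagators}
Let $c\in\C$, $\Re c>0$. Call $\alpha\in\C$ \emph{admissible} if
$$\alpha=0\qquad\text{or}\qquad0<\Re(c\alpha)<\Re c .$$
We fix $c$ so that each eigenvalue can be written as $\lambda_k=e^{2\pi i\alpha_k}$ with an admissible $\alpha_k$, which is then unique. One may take $c=1$ unless some $\lambda_k\ne1$ is real and positive. In general $c=1+i\kappa$ works for all real $\kappa$ outside a countable set.

For $z=t+iy$ put $\zeta=t+icy$ and $\zeta'=t-icy$. Define
$$f_\alpha(\zeta)=\frac{e^{2\pi i\alpha\zeta}}{e^{2\pi i\zeta}-1}\quad(\alpha\ne0),\qquad f_0(\zeta)=\frac1{2i}\cot\pi\zeta,$$
$$\theta_\alpha(z)=\tfrac12\bigl(f_\alpha(\zeta)\,d\zeta-f_\alpha(\zeta')\,d\zeta'\bigr),\qquad
\vartheta(z)=\frac1{4\pi i}\,d\log\frac{\zeta}{\zeta'} .$$
For $c=1$ the form $\vartheta$ is $\frac1{2\pi}d\arg z$. The form $\theta_\alpha$ on $\C\setminus\Z$ has the following properties.
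\begin{itemize}
\item[(P1)] It is closed, and $\theta_\alpha(z+1)=e^{2\pi i\alpha}\theta_\alpha(z)$.
\item[(P2)] The difference $\theta_\alpha-\vartheta$ is smooth near $0$.
\item[(P3)] As $y\to\pm\infty$, it tends exponentially fast to $0$ if $\alpha\ne0$, and to $\mp\frac12dt$ if $\alpha=0$.
\end{itemize}
To see (P3), expand $f_\alpha$ in a geometric series. For $\alpha\ne0$ the terms decay like $e^{-2\pi c(\alpha+p)|y|}$ or $e^{-2\pi c(1-\alpha+p)|y|}$, with $p\ge0$. This is where admissibility is used.

The propagator of an edge from $z\in\HH$ to $w\in\bar\HH$, and that of a loop at $z$, are
\begin{equation}\label{prop}
\omega_\alpha(z,w)=\theta_\alpha(w-z)-\theta_\alpha(w-\bar z),\qquad
\omega_\alpha(z,z)=-\theta_\alpha(z-\bar z).
\end{equation}
The first form vanishes when $z$ is real. The second equals
$$-ic\bigl(f_\alpha(2icy)+f_\alpha(-2icy)\bigr)dy .$$
It is smooth at $y=0$, decays exponentially, and is zero for $\alpha=0$.

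\subsection{Configuration spaces}
Let $X_{n,r}$ be the space of distinct points $z_1,\dots,z_n\in\HH/\Z$ together with real points $0=q_0<q_1<\dots<q_r<1$. It is oriented by $dq_1\cdots dq_r\prod dt_i\,dy_i$.

The map $z\mapsto e^{2\pi iz}$ identifies $X_{n,r}$ with the disk configuration space of \cite[2.2.1]{Sh}. We use its compactification $\bar X_{n,r}$, a manifold with corners. Its faces of codimension one are of three types.
\begin{itemize}
\item[S1)] A set $S$ of at least two interior points collapses in the interior. The face is $C_{|S|}\times X_{n-|S|+1,r}$.
\item[S2)] A nonempty set $S$ of interior points escapes to $y=\infty$. The face is $(\R/\Z)\times Y_{|S|}\times X_{n-|S|,r}$. Here $Y_p$ is the space of distinct points $z_1=0,z_2,\dots,z_p$ of $\C/\Z$.
\item[S3)] A set $S$ of interior points and $l$ cyclically consecutive boundary points collapse to a point of the boundary, with $2|S|+l\ge2$. The face is $C_{|S|,l}\times X_{n-|S|,r-l+1}$.
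\end{itemize}

We change the smooth structure along the faces S2 by the logarithmic blow-up of \cite{HMM}. Write a defining function of such a face as $e^{-2\pi T_S}$, and use $1/T_S$ as the new coordinate. Another choice changes $T_S$ by a smooth function, so the new structure is well defined. Functions that were smooth remain smooth.

\subsubsection{}\label{s:faces}
\begin{lemma}
The forms $dt_i$, $\theta_\alpha(z_j-z_i)$ and \eqref{prop} extend smoothly to $\bar X_{n,r}$, locally after choosing lifts of the points to $\bar\HH$. They depend holomorphically on $c$ and on admissible $\alpha\ne0$. On the faces they restrict as follows.
\begin{itemize}
\item[S1)] An edge inside $S$ gives $\vartheta(w-z)+\omega_\alpha(z,z)$.
\item[S2)] Edges entering $S$ and loops in $S$ give $0$. An edge leaving $S$ gives $\delta_{\alpha,0}\,d(t_w-t_z)$. An edge inside $S$ gives $\theta_\alpha(w-z)+\frac12\delta_{\alpha,0}\,d(t_w-t_z)$.
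\item[S3)] Edges leaving the cluster and loops in it give $0$. An edge inside it gives $\vartheta(w-z)-\vartheta(w-\bar z)$.
\end{itemize}
In \emph{S1} and \emph{S3} the lifts of the colliding points are taken close to each other.
\end{lemma}

\begin{proof}
At a collision, (P2) reduces smoothness to that of $\vartheta$. This form is pulled back from the circle of directions, so it extends to the compactification.

Near a corner formed by faces S2, the escaping sets are nested. The height $y_i$ is a smooth function plus the sum of the $T_S$ with $i\in S$. So $y_w\pm y_z$ is a smooth function plus a sum of some $T_S$, all taken with the same sign. If $\Re\beta>0$, then $e^{-\beta T_S}$ and $e^{-\beta T_S}dT_S$ are smooth and flat in $1/T_S$. The expansions used for (P3) now give smoothness, locally uniformly in $(\alpha,c)$. The restrictions are read off from (P2) and (P3).
\end{proof}

\subsubsection{}\label{s:c}
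\begin{lemma}
The integrals over $C_{n,l}$ and $C_p$ in Section \ref{s:K} do not change when $\frac1{2\pi}d\arg$ is replaced by $\vartheta$.
\end{lemma}

\begin{proof}
They are holomorphic in $c$. For real $c>0$ the substitution $y\mapsto cy$ reduces them to the case $c=1$.
\end{proof}

\subsubsection{}\label{s:van}
The next lemma replaces (K3) on the cylinder.

\begin{lemma}
Let $p\ge2$. Let $\Theta$ be a product of $2p-2$ forms on $Y_p$, each of which is $d(t_j-t_i)$ or $\theta_\alpha(z_j-z_i)$ with admissible $\alpha$. Regard the latter as an edge from $i$ to $j$ labelled by $\alpha$. Suppose that at every vertex the sum of the incoming labels minus the sum of the outgoing labels is an integer. Then $\int_{Y_p}\Theta=0$.
\end{lemma}

\begin{proof}
The form $\Theta$ is single-valued by (P1). Fix the graph, the set of edges labelled by $0$, and the integers at the vertices. The nonzero labels then range over a convex open subset $\mathcal A_c$ of a complex affine space defined over $\mathbb Q$. By Lemma \ref{s:faces} the integral converges and is holomorphic in the labels and in $c$.

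First let $c=1$ and let all labels be rational, with common denominator $N$. Pass to the finite cover on which $z_j\in\C/N\Z$. It is a Zariski open subset of $(\C^*)^{p-1}$. For $u=e^{2\pi iz/N}$ and $0<a<N$, partial fractions give
$$f_{a/N}(z)\,dz=\frac1{2\pi i}\sum_{\beta^N=1}\beta^a\,d\log(u-\beta).$$
Substitute $1/\bar u$ for $u$ and use $\sum\beta^a=0$. This gives the same formula for $f_{a/N}(\bar z)\,d\bar z$, with $d\log(\bar u-\bar\beta)$ in place of $d\log(u-\beta)$. Hence
$$\theta_{a/N}=\frac1{2\pi}\sum_{\beta^N=1}\beta^a\,d\arg(u-\beta).$$
Also $dt=\frac N{2\pi}d\arg u$ and $\theta_0=\frac1{2\pi}d\arg(u^N-1)-\frac12dt$. So the integral vanishes by (K3).

By continuity it vanishes for $c=1$ and all real labels. Real labels in $(0,1)$ are admissible for every $c$. For them the integral does not depend on $c$, by the argument of Lemma \ref{s:c}. Thus it vanishes at all real points of $\mathcal A_c$.

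Such points exist: if $(\alpha_e)\in\mathcal A_c$, then $\bigl(\Re(c\alpha_e)/\Re c\bigr)\in\mathcal A_c$. The identity theorem finishes the proof.
\end{proof}

\subsection{The formula}
Place $s$-invariant even polyvector fields $\gamma_i$ at the points $z_i$, and odd letters $e_j$ at the points $q_j$. Put
$$\Phi(\gamma_1,\dots,\gamma_n;e_0,\dots,e_r)=\ev\Bigl(e^{P_s}\bigl(\gamma_1\otimes\dots\otimes\gamma_n\otimes e_0\otimes\dots\otimes e_r\bigr)\Bigr),$$
$$P_s=\sum_{i,v,k}\omega_{\alpha_k}(z_i,z_v)\,\partial^{(i)}_{\xi_k}\partial^{(v)}_{x^k}.$$
Here $v$ runs over all vertices, including $v=i$. The map $\ev$ sets $\xi=0$, replaces the factor $h$ at each vertex $v$ by $(h+dt_v\,\dR h)|_{V_0}$, and multiplies the results. For a boundary vertex, $t_v$ means $q_j$.

Expanding the exponential gives a sum over graphs whose edges are labelled by the $\alpha_k$. The terms $dt_v\,\dR h$ correspond to the edges from the center of the disk in \cite{Sh}.

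Since $\gamma_i$ is $s$-invariant, a graph contributes only if the incoming and outgoing labels at $z_i$ have the same sum modulo $\Z$. By (P1), $\Phi$ is therefore a single-valued form on $\bar X_{n,r}$, with values in $\Omega^\bullet(V_0)\otimes R$. The same computation at a boundary vertex gives the rule
\begin{equation}\label{rule}
\text{a letter $e$ at the point $q$ may be replaced by $se$ at the point $q-1$.}
\end{equation}

For a Maurer--Cartan element $\gamma$, place $\tilde\gamma=\gamma+dt_i\,\nu$ at each $z_i$. Write
$$\langle e_0,\dots,e_r\rangle=(-1)^r\sum_{n\ge0}\frac1{n!}\int_{X_{n,r}}\Phi(\tilde\gamma,\dots,\tilde\gamma;e_0,\dots,e_r),$$
where the letter $e_j$ may depend on $q_j$. Finally, set
\begin{equation}\label{U}
\hU_\gamma(a_0,\dots,a_m)=\sum_{\w_1\cdots\w_r=a_1\cdots a_m}\bigl\langle a_0,E^1_{q_1}(\w_1),\dots,E^1_{q_r}(\w_r)\bigr\rangle .
\end{equation}
The sum is over all decompositions of the word $a_1\cdots a_m$ into consecutive blocks, which may be empty.

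An empty block contributes a factor in $\n$. So \eqref{U} converges by the weight estimate of Section \ref{s:module}. It has degree $0$. It vanishes if $a_j$ is constant for some $j\ge1$. Indeed, a longer block containing a constant gives zero, and a constant letter at $q_j$ produces no factor $dq_j$.

If $g$ is linear, \eqref{U} simplifies to
$$\hU_\gamma(a_0,\dots,a_m)=\langle a_0,e^{q_1\nu}a_1,\dots,e^{q_m\nu}a_m\rangle .$$
For $g=1$ and $c=1$ this is Shoikhet's formula.

\subsection{}\label{s:main}
\begin{theorem}
For every automorphism $g$ of $\C[[x^1,\dots,x^d]]$, formula \eqref{U} defines an $L_\infty$-quasi-isomorphism of $L_\infty$-modules over $\g=T_\poly^{\,g}$,
$$\hU\colon C_\bullet(A,A_g)\to\bigl(\Omega^\bullet(V_0),-\iota_\nu\bigr).$$
\end{theorem}

\begin{proof}
We have to show that
\begin{equation}\label{goal}
(d_R+L_\gamma-\iota_\nu)\,\hU_\gamma=\hU_\gamma\,D_\gamma .
\end{equation}
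Fix a chain and an odd constant $\eps$. Put $e_0=a_0$ and $e_j=E^1_{q_j}(\w_j)$. Apply the Stokes formula to $\Phi(\tilde\gamma,\dots,\tilde\gamma;e_0,\dots,e_r)$ on $\bar X_{n,r}$. Multiply by $\eps/n!$, and sum over $n$, $r$ and the decompositions into blocks. All contributions below are summed in this way.

The propagators and the forms $dt_v$ are closed, so
\begin{equation}\label{dphi}
d\Phi=\sum_{j\ge1}dq_j\,\Phi\Bigl(\dots,\frac{\partial e_j}{\partial q_j},\dots\Bigr).
\end{equation}
We now compute the faces, using Lemma \ref{s:faces}.

\medskip\noindent\textbf{The case S1).}
Every ordered pair of vertices of $S$, equal or not, carries the loop form $\omega_{\alpha_k}(z,z)$. By the Leibniz rule these terms add up to the loop at the merged vertex. This is the reason for admitting loops. The edges between $S$ and the other vertices, and the map $\ev$, merge in the same way.

What remains is an integral of forms $\vartheta$ over $C_{|S|}$. It vanishes for $|S|\ge3$, by (K4) and Lemma \ref{s:c}.

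For $|S|=2$ the face is oriented by $-d\arg(z_2-z_1)\cdot o(X_{n-1,r})$, and $\int\vartheta=1$. The merged vertex carries
$$\sum_k\partial_{\xi_k}\tilde\gamma\;\partial_{x^k}\tilde\gamma=\sum_k\partial_{\xi_k}\gamma\;\partial_{x^k}\gamma=d_R\gamma .$$
Here we used $[\nu,\gamma]=0$, $dt^2=0$ and \eqref{mc}. So these faces contribute $-\Delta$, where $\Delta$ is the derivative of \eqref{U} in the direction $\eps d_R\gamma$, taken at the interior vertices only.

\medskip\noindent\textbf{The case S2).}
No edge enters $S$, and the edges leaving $S$ have label $0$. Hence the edges inside $S$ satisfy the integrality condition of Lemma \ref{s:van}.

Let $t$ be the real part of the first point of $S$. For $i\in S$ write $dt_i=dt+d(t_i-t)$. The integral over $(\R/\Z)\times Y_{|S|}$ becomes a linear combination of the integrals of Lemma \ref{s:van}. It therefore vanishes for $|S|\ge2$.

Let $|S|=1$. The face is oriented by $-dt\cdot o(X_{n-1,r})$. Let $\Phi'$ be the integrand formed by the remaining vertices. An edge from the escaping vertex to $v$ carries $dt_v-dt$, and it differentiates only along $V_0$.

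If we put $dt=0$ in the edges and in $\ev$, these edges shift $\eta^k$ by $\partial_{\xi_k}$, and the integrand is $i_{\tilde\gamma}\Phi'$. Adding one odd element $\tau$ to all the $dt_v$ in $\ev$ amounts to applying $1+\tau\dR$. The edges depend only on differences. So the actual integrand is
$$(1+dt\,\dR)\,i_{\tilde\gamma}\,(1-dt\,\dR)\,\Phi'=i_\gamma\Phi'+dt\,(L_\gamma-\iota_\nu)\Phi' .$$
Moving the odd operator out of the integral gives the factor $(-1)^r$. These faces thus contribute
$$-\eps(L_\gamma-\iota_\nu)\,\hU_\gamma(a_0,\dots,a_m).$$

\medskip\noindent\textbf{The case S3).}
Let the cluster collapse at the point $q$. No edge leaves it, and it has no loops. Its inner propagators do not depend on the labels. Every $dt_v$ in it equals $dq$.

By Lemma \ref{s:c} and the Leibniz rule, integration over $C_{|S|,l}$ replaces the cluster by a single letter. By \eqref{kont} and \eqref{psi}, this letter is the value of
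$$-\U_{\gamma+dq\,\nu}=-\U_\gamma-dq\,\Psi$$
on the letters of the cluster.

Suppose first that $q\ne0$ and that the cluster contains $e_{i+1},\dots,e_{i+l}$. Differentiating outwards in the scale parameter $\rho$ shows that the face is oriented by
$$(-1)^{i+l(i+1)}\,o(C_{|S|,l})\,o(X_{n-|S|,r-l+1}).$$
The factor $(-1)^{l(i+1)}$ cancels when $o(C_{|S|,l})$ is moved past $e_0,\dots,e_i$. Moving $dq$ or $\eps$ past the same letters gives $(-1)^{i+1}$. We obtain two terms:
\begin{equation}\label{two}
\begin{gathered}
\bigl\langle e_0,\dots,e_i,\eps\U_\gamma(e_{i+1},\dots,e_{i+l}),\dots,e_r\bigr\rangle,\\
\eps\int dq\,\Phi\bigl(\dots,\Psi(e_{i+1},\dots,e_{i+l}),\dots\bigr).
\end{gathered}
\end{equation}
Since $E_q=\exp(q\Psi)$, we have
$$\frac{\partial}{\partial q}E^1_q(\w)=\sum_{\w'_1\cdots\w'_l=\w}\Psi\bigl(E^1_q(\w'_1),\dots,E^1_q(\w'_l)\bigr).$$
So the second terms in \eqref{two} cancel exactly against the integral of \eqref{dphi}.

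Now suppose that the cluster contains $q_0$. Then $dq=0$, and $\Psi$ does not appear. Let $q_{j+1},\dots,q_r$ tend to $1$ and $q_1,\dots,q_i$ tend to $0$. Move the former points to $0$ by \eqref{rule}. This cyclic relabelling changes the orientation and the order of the odd letters by the same sign, $(-1)^{r(r-j)}$. After it the face is oriented by $-o(C_{|S|,l})\,o(X_{n-|S|,r-l+1})$. It contributes
\begin{equation}\label{wrap}
\bigl\langle\eps\U_\gamma(se_{j+1},\dots,se_r,a_0,e_1,\dots,e_i),e_{i+1},\dots,e_j\bigr\rangle .
\end{equation}

\medskip\noindent\textbf{End of the proof.}
By the Leibniz rule,
$$\eps d_R\,\hU_\gamma(a_0,\dots,a_m)=\Delta+\sum_j\langle e_0,\dots,\eps d_Re_j,\dots,e_r\rangle .$$
Together with the Stokes formula, this shows that $\eps$ times the left side of \eqref{goal} is the sum of three groups of terms. They are the terms containing $\eps d_Re_j$, the first terms of \eqref{two}, and the terms \eqref{wrap}.

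Since $E_q$ commutes with $d_R+\U_\gamma$,
$$d_RE^1_q(\w)+\sum_{\w'_1\cdots\w'_l=\w}\U_\gamma\bigl(E^1_q(\w'_1),\dots,E^1_q(\w'_l)\bigr)=E^1_q\bigl((d_R+\U_\gamma)\w\bigr).$$
So the first two groups give $\hU_\gamma$ applied to $\eps$ times the first two sums in \eqref{D}.

In \eqref{wrap} the letters to the left of $a_0$ come from $sE_1=g_\gamma$. The letters $e_1,\dots,e_i$ come from $E_0=\mathrm{id}$. So these terms give the third sum in \eqref{D}. This proves \eqref{goal}.

It remains to consider $\gamma=0$. Filter both complexes by weight. The filtrations are complete, and every occurrence of $\nu$ raises the weight. On the associated graded complexes, $b$ becomes the differential of $C_\bullet(A,A_s)$, the operator $\iota_\nu$ becomes zero, and $\hU_0$ becomes $\mu$. By Lemma \ref{s:hkr}, $\hU_0$ is a quasi-isomorphism.
\end{proof}

\subsection{Linear automorphisms}
For linear $g$ the morphism has further properties, which are needed on manifolds. The following lemma is the twisted form of the computations in \cite[7.3.3]{K}.

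\subsubsection{}\label{s:lin}
\begin{lemma}
For $z'\in\HH$ and $w\in\bar\HH$, where $w=z'$ is allowed,
$$\int_{z\in\HH/\Z}dt_z\wedge\omega_0(z,w)=0,\qquad
\int_{z\in\HH/\Z}\omega_\alpha(z',z)\wedge\omega_\alpha(z,w)=0 .$$
\end{lemma}

\begin{proof}
The reflection in the vertical line through $w$ preserves the first integrand and reverses the orientation. So the first integral is zero.

Denote the second integral by $I$. We compute $dI$ by the Stokes formula along the fibers, on the compactified configuration spaces. The faces $z\in\R$ and $y_z=\infty$ contribute nothing, because one of the two factors vanishes there.

Let $w\ne z'$ modulo $\Z$. The faces $z=z'$ and $z=w$ contribute $\omega_\alpha(z',w)$ with opposite signs. So $I$ is locally constant. Now let $z'$ tend to a real point different from $w$. The first factor vanishes on the face where $z$ stays away from $z'$. The second vanishes on the face where $z$ collapses together with $z'$. Hence $I=0$.

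Let $w=z'$. On the face $z=z'$ the two factors restrict to the same $1$-form, so $I$ is again locally constant. As $z'$ tends to $\R$, it tends to $\int_{C_{2,0}}\varphi(z',z)\wedge\varphi(z,z')$. This is zero by reflection.
\end{proof}

\subsubsection{}\label{s:props}
For linear $g$ the twisted Connes operator is
$$B(a_0,\dots,a_m)=\sum_{j=0}^m(1,ga_{j+1},\dots,ga_m,a_0,\dots,a_j).$$
It satisfies $bB+Bb=1-g$, and it commutes with the action of invariant normalized cochains. Its counterpart on $K_g$ is
$$B'=\dR\circ\int_0^1e^{\tau L_\nu}d\tau ,$$
where $L_\nu$ is the ordinary Lie derivative. If $\nu$ vanishes on $V_0$, then $B'=\dR$.

\begin{proposition}
Let $g$ be linear.
\begin{enumerate}
\item For fixed $c$, the morphism $\hU$ is natural under linear isomorphisms that intertwine the automorphisms.
\item Every Taylor component of $\hU$ vanishes when one of its polyvector arguments is a $g$-invariant linear vector field.
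\item $\hU_\gamma\circ B=B'\circ\hU_\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The operator $P_s$ depends only on the eigenspace decomposition of $s$.

(ii) Let the linear field sit at $z$. This vertex has one outgoing edge and is differentiated at most once. If it is not differentiated, or if it carries a loop, then only one $1$-form depends on $z$, and the integral is zero.

Otherwise the derivative comes from an incoming edge or from $\ev$. The field preserves the eigenspaces of $s$. So in the first case the two edges have the same label, and in the second case the outgoing edge has label $0$. In both cases Lemma \ref{s:lin} applies.

(iii) We adapt the argument of \cite{W}. In each summand of $\hU_\gamma B$ the letter $1$ has no edges. Let $\tau$ be the position of $a_0$. By \eqref{rule}, the letter $e^{q\nu}ga_i$ at $q$ may be replaced by $e^{(q+1)\nu}a_i$ at $q+1$.

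The $m+1$ domains of integration then fill $[0,1]\times X_{n,m}$, with all points translated by $\tau$. As in the case S3, the signs from the orientations cancel the signs from permuting the letters.

The translation does not change the propagators. It replaces $a_j$ by $e^{\tau\nu}a_j$ and $dt_v$ by $dt_v+d\tau$. The terms where $d\tau$ comes from $\tilde\gamma$ contain a vertex carrying $d\tau\,\nu$, so they vanish by (ii). The terms where it comes from $\ev$ add up to
$$\int_0^1\dR\,\hU_\gamma(e^{\tau\nu}a_0,\dots,e^{\tau\nu}a_m)\,d\tau .$$
By (i) this equals $B'\hU_\gamma(a_0,\dots,a_m)$.
\end{proof}

\section{Applications to manifolds, orbifolds and twisted traces}

\subsection{}
Let $M$ be a smooth manifold with a torsion-free connection $\nabla$. Functions are complex-valued, and polydifferential operators are normalized. We first recall Dolgushev's construction \cite[Sections 3--5]{D1}.

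Let $\mathcal T$ and $\mathcal D$ be the bundles of formal polyvector fields and formal polydifferential operators on the fibers of $TM$. The connection determines an identification $J$ of jets at $p\in M$ with formal series on $T_pM$. The flat connection on jets becomes $d+\Gamma$ in a local frame, where $\Gamma$ is a $1$-form with values in formal vector fields. Under a change of frame, $\Gamma$ acquires a linear vector field as its inhomogeneous term. The maps
$$J\colon T_\poly(M)\to\Omega^\bullet(M,\mathcal T),\qquad J\colon\mathcal D_\poly(M)\to\Omega^\bullet(M,\mathcal D)$$
are quasi-isomorphisms of dg Lie algebras, with natural contracting homotopies.

If $\gamma$ is a Maurer--Cartan element on $M$, then $\Gamma+J\gamma$ is locally a Maurer--Cartan element with coefficients in $\Omega^\bullet(M)\otimes R$. By (K2), $\U_{\Gamma+J\gamma}-\Gamma$ is globally defined. Using the contracting homotopy, one moves it into the image of $J$ by gauge transformations, one Taylor component at a time. The result is $J\U^M_\gamma$, where $\U^M$ is the global formality morphism. Both $\U^M$ and the total gauge transformation are natural under diffeomorphisms that preserve $\nabla$.

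\subsection{}
Now let $g$ be a diffeomorphism that preserves $\nabla$. Near each fixed point, $g$ is linear in normal coordinates. So the fixed set $M^g$ is a closed submanifold. The endomorphism $dg$ is parallel along $M^g$, so its conjugacy class is locally constant.

Let $C_m(M,g)$ be the normalized space of $\infty$-jets of functions on $M^{m+1}$ along the diagonal copy of $M^g$. For $g=1$ this is the complex used in \cite{Ts,D2}. The formulas for $b$ and $B$ make sense on it. Through $\U^M$ it is an $L_\infty$-module over $T_\poly(M)^g$.

In normal coordinates write $g=se^\nu$. Let $Z$ be the formal completion of the fixed subspace of $s$ along the fixed subspace of $g$. The Jordan decomposition on jets is unique, so these local objects glue. We obtain a formal thickening $Z$ of $M^g$ with a vector field $\nu$. If $1$ is a semisimple eigenvalue of $dg$, or is not an eigenvalue, then $Z=M^g$ and $\nu|_Z=0$. This holds for all maps of finite order and all Riemannian isometries.

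\subsubsection{}\label{s:global}
\begin{theorem}
Let $g$ be a diffeomorphism of $M$ that preserves a torsion-free connection. Then $C_\bullet(M,g)$ and $(\Omega^\bullet(Z),-\iota_\nu)$ are connected by a chain of $L_\infty$-quasi-isomorphisms of modules over $T_\poly(M)^g$. For fixed $c$ the chain is natural in $(M,\nabla,g)$, and it intertwines $B$ with $B'$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ and $\mathcal K$ be the bundles over $M^g$ whose fibers at $p$ are the two complexes of Theorem \ref{s:main} for the linear automorphism $dg_p$ of $T_pM$. The chain is
\begin{equation}\label{chain}
C_\bullet(M,g)\xrightarrow{\ J\ }\Omega^\bullet(M^g,\mathcal C)\xrightarrow{\ \hU\ }\Omega^\bullet(M^g,\mathcal K)\xleftarrow{\ J\ }\Omega^\bullet(Z).
\end{equation}

We begin with the outer arrows. Let $F$ be a closed submanifold of a manifold $Y$. The de Rham complex of $F$ with coefficients in the flat bundle of jets on $Y$ resolves the space of jets along $F$. Locally this is the formal Poincar\'e lemma in the directions of $F$, and all the sheaves involved are fine.

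Apply this to $M^g\subset M^{m+1}$, and to forms along $M^g\subset Z$. Normalization of simplicial vector spaces is exact. Hence both maps $J$ are quasi-isomorphisms. They commute with the actions of invariant polydifferential operators and invariant polyvector fields respectively, and with $B$ and $B'$.

The gauge transformation that relates $J\U^M_\gamma$ to $\U_{\Gamma+J\gamma}-\Gamma$ is the exponential of a $g$-invariant normalized cochain. It therefore acts on $\Omega^\bullet(M^g,\mathcal C)\otimes R$ and commutes with $B$. It identifies the module structure given by $J\U^M_\gamma$ with the one given by $D_{\Gamma+J\gamma}$. We use the latter.

For the middle arrow, choose local frames of $TM|_{M^g}$ in which $dg$ is constant. Restricted to $M^g$, both $\Gamma$ and $J\gamma$ take values in $dg$-invariant polyvector fields. Theorem \ref{s:main}, with coefficients in $\Omega^\bullet(M^g)\otimes R$, gives a local chain map $\hU_{\Gamma+J\gamma}$.

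A change of frame acts by a linear map that commutes with $dg$, and it adds an invariant linear vector field to $\Gamma$. By Proposition \ref{s:props}(i),(ii), the local maps agree. By (iii), they intertwine $B$ and $B'$.

Finally, put $\gamma=0$ and filter by the degree of forms on $M^g$. This filtration is finite. The associated graded map is the fiberwise map $\hU_0$. In each polynomial degree it is a quasi-isomorphism of complexes of vector bundles of finite rank. Hence the middle arrow is a quasi-isomorphism.
\end{proof}

For $g=1$ we recover the theorems of Dolgushev \cite{D2} and Willwacher \cite{W}.

\subsection{}
Let $\pi$ be an invariant Poisson bivector. We take $\gamma=\hbar\pi$ over $\C[\hbar]/\hbar^N$ and pass to the limit. The resulting chain maps are quasi-isomorphisms, because they are so modulo $\hbar$.

\subsubsection{}
On the formal disk, let $A_*$ be the Kontsevich quantization of $\pi$. For degree reasons $g_*=g_{\hbar\pi}$ is an ordinary automorphism of $A_*$. Theorem \ref{s:main} gives the following.

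\begin{corollary}
For every Poisson automorphism $g$ of $(A,\pi)$,
$$H_\bullet\bigl(A_*,(A_*)_{g_*}\bigr)\simeq H_\bullet\bigl(\Omega^\bullet(V_0)[[\hbar]],\ \hbar L_\pi-\iota_\nu\bigr).$$
In particular, if the linear part of $g$ has no eigenvalue $1$, then $A_*$ has exactly one continuous $g_*$-twisted trace with value $1$ on the unit. It is given by \eqref{U}.
\end{corollary}

\begin{example}
Take the Moyal product with $x*y=xy+\hbar/2$. Let $gx=\lambda x$ and $gy=\lambda^{-1}y$, where $\lambda=e^{2\pi i\alpha}$ and $0<\alpha<1$. The relation $\operatorname{tr}(x*y)=\operatorname{tr}(g(y)*x)$ forces
$$\operatorname{tr}(xy)=\frac\hbar2\cdot\frac{1+\lambda}{1-\lambda}.$$
On the other hand, for $c=1$,
$$\omega_\alpha(z,0)=-\sum_{p\ge0}\bigl(e^{2\pi i(1-\alpha+p)z}dz+e^{-2\pi i(\alpha+p)\bar z}d\bar z\bigr).$$
So the only graph that contributes to $\operatorname{tr}(xy)$ has weight
$$\int_{\HH/\Z}\omega_\alpha(z,0)\wedge\omega_{1-\alpha}(z,0)=\frac i2\cot\pi\alpha=\frac12\cdot\frac{1+\lambda}{1-\lambda},$$
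as required. The pole at $\lambda=1$ shows that the weights must depend on the eigenvalues of $g$.
\end{example}

\subsubsection{}
Let a finite group $G$ act on a Poisson manifold $(M,\pi)$. Choose an invariant torsion-free connection, and let $A_*$ be the $G$-invariant quantization of $C^\infty(M)$ given by $\U^M$. Let $\pi_g$ be the induced Poisson structure on $M^g$. We form Hochschild chains with projective tensor products, completed $\hbar$-adically.

\begin{corollary}
The mixed complex $(C_\bullet(A_*\rtimes G),b,B)$ is quasi-isomorphic to
$$\Bigl(\bigoplus_{g\in G}\Omega^\bullet(M^g)[[\hbar]],\ \hbar L_{\pi_g},\ \dR\Bigr)^G .$$
Thus this complex computes the Hochschild and the cyclic homology of $A_*\rtimes G$. In degree zero,
$$HH_0(A_*\rtimes G)\simeq\Bigl(\bigoplus_{g\in G}C^\infty(M^g)[[\hbar]]\big/\hbar\,\{C^\infty(M^g),C^\infty(M^g)\}[[\hbar]]\Bigr)^G .$$
\end{corollary}

\begin{proof}
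For a finite group in characteristic zero, the mixed complex of $A_*\rtimes G$ is quasi-isomorphic to the $G$-invariant part of $\bigoplus_gC_\bullet(A_*,(A_*)_g)$ \cite{GJ}.

We claim that passing to jets along $M^g$ is a quasi-isomorphism on each summand. It suffices to check this modulo $\hbar$. The map $\mu$ to $\Omega^\bullet(M^g)$ is a quasi-isomorphism on the smooth chains $C^\infty(M^{m+1})$, by \cite{BN}. It is also one on $C_\bullet(M,g)$. To see this, use \eqref{chain} with the fiberwise map $\mu$ as the middle arrow. This map commutes with $\Gamma$ and is a quasi-isomorphism by Lemma \ref{s:hkr}. The claim follows.

Now apply Theorem \ref{s:global} with $c=1$ and $\gamma=\hbar\pi$. Here $Z=M^g$ and $B'=\dR$. The sum of the chains \eqref{chain} over $g\in G$ is $G$-equivariant by naturality, and taking invariants is exact. The last formula holds because $L_\pi(f\,\dR h)=\pm\{f,h\}$.
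\end{proof}

\subsection{}
Two questions remain open here. First, suppose that a diffeomorphism preserves no connection. Theorem \ref{s:main} still applies to its formal germ at every fixed point. But the Jordan decomposition may jump along the fixed set, and we have no global statement in that case. Second, we have not studied cap products. It would be interesting to know whether the compatibility proved in \cite{CR} for $g=1$ holds for the morphism \eqref{U}.

\end{document}
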